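\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Wall}{Wall}
\DeclareMathOperator{\Effbar}{\overline{Eff}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fred}{F_{\mathrm{red}}}

\begin{document}

\title{A short proof of the Sarkisov program\\ for Mori fibred Calabi--Yau pairs}
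\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in all dimensions, of the theorem of Corti and
Kaloghiros on factorising volume preserving birational maps into volume
preserving Sarkisov links. The factorisation comes from running the
argument of Hacon and McKernan once, on a common log resolution, after
translating all divisors by a large multiple of the zero divisor of the
volume form.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Usnich~\cite{Usnich} and Blanc~\cite{Blanc} found generators for the group
of plane Cremona transformations that fix the form
$\frac{dx}{x}\wedge\frac{dy}{y}$. Corti and Kaloghiros~\cite{CK} obtained a
counterpart in every dimension by adapting the Sarkisov
program~\cite{Corti}, \cite{HM} to varieties with a volume form. The purpose
of this paper is to give a simpler proof of their theorem:

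\begin{thm}[Corti--Kaloghiros]
\label{thm:main}
Let $(X,D)\to S$ and $(X',D')\to S'$ be Mori fibred Calabi--Yau pairs. Every
volume preserving birational map $\varphi\colon X\dashrightarrow X'$
factorises into volume preserving Sarkisov links.
\end{thm}

We first recall the definitions and state Theorem~\ref{thm:shift}, which is
the new ingredient. We then compare the proof with earlier work.

Varieties are normal and projective over $\CC$. We write $N^1(Z)$ for the
space of $\RR$-Cartier divisors on $Z$ modulo numerical equivalence, and
$\rho(Z)$ for its dimension. A \emph{contraction} is a morphism
$\pi\colon Z\to T$ with $\pi_*\mathcal O_Z=\mathcal O_T$. Its \emph{rank} is
$\rho(Z/T)=\rho(Z)-\rho(T)$, which vanishes only when $\pi$ is an
isomorphism.

\begin{dfn}
\begin{enumerate}[(1)]
\item A variety $X$ and a reduced Weil divisor $D$ form a \emph{Calabi--Yau
(CY) pair} if $K_X+D\sim0$. The pair is \emph{(t,~lc)} if it is log
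canonical and $X$ is terminal.
\item A birational map $(X,D)\dashrightarrow(X',D')$ of CY pairs is
\emph{volume preserving} if the discrepancies $a(E,K_X+D)$ and
$a(E,K_{X'}+D')$ agree for every divisor $E$ over $X$.
\end{enumerate}
\end{dfn}

\begin{rem}
\label{rem:omega}
Let $(X,D)$ be a lc CY pair. Its \emph{volume form} is a rational top form
$\omega$ with $\divisor_X\omega=-D$, and $a(E,K_X+D)=\ord_E\omega$ for all
$E$. Suppose that $Z$ is birational to $X$ and that $\omega$ vanishes along
no divisor of $Z$. Then $(Z,-\divisor_Z\omega)$ is a lc CY pair and
$X\dashrightarrow Z$ is volume preserving. Conversely, the target of every
volume preserving map from $(X,D)$ has this form.
\end{rem}

\begin{dfn}
\label{dfn:chamber}
A \emph{model} of a smooth variety $W$ is a $\QQ$-factorial variety $Z$
with a birational map $h\colon W\dashrightarrow Z$ whose inverse contracts
no divisor. We identify models that are isomorphic compatibly with $h$. We
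always denote by
\[
W\xleftarrow{\ r\ }V\xrightarrow{\ s\ }Z
\]
a resolution of $h$ with $V$ smooth. For an $\RR$-divisor $L$ on $W$, put
\[
L_Z=h_*L\qquad\text{and}\qquad R_Z(L)=r^*L-s^*L_Z .
\]
The divisor $R_Z(L)$ is $s$-exceptional and depends linearly on $L$. For
each prime divisor $E\subset W$ contracted by $h$, let $c_E(L)$ be the
coefficient of $E$ in $R_Z(L)$. The \emph{chamber} of $Z$ is
\[
\cC_Z=\{L\in N^1(W)\mid L_Z\text{ is nef and all }c_E(L)\geq0\}.
\]
These conditions are numerical by Lemma~\ref{lem:chamber} below.
\end{dfn}

\begin{thm}
\label{thm:shift}
Let $(X,D)$ be a $\QQ$-factorial lc CY pair with volume form $\omega$, and
let $p\colon W\to X$ be a log resolution. Write $\divisor_W\omega=F-D_W$,
where $F$ and $D_W$ are the divisors of zeros and of poles. Let
$\cQ\subset N^1(W)$ be a compact set of ample classes. Then the following
holds for every sufficiently large integer $m$. If $H\in\cQ$ and
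$K_W+H+mF$ lies in the interior of the chamber of a model $Z$, then:
\begin{enumerate}[(1)]
\item $W\dashrightarrow Z$ contracts every component of $F$;
\item $Z$ is terminal.
\end{enumerate}
In particular, $(Z,-\divisor_Z\omega)$ is a (t,~lc) CY pair and
$X\dashrightarrow Z$ is volume preserving.
\end{thm}

\begin{dfn}
A \emph{Mori fibration} is a contraction $f\colon X\to S$ of rank one such
that $X$ is $\QQ$-factorial and terminal, $\dim S<\dim X$, and $-K_X$ is
$f$-ample. If moreover $(X,D)$ is a lc CY pair, we call $(X,D)\to S$ a
\emph{Mori fibred CY pair}.
\end{dfn}

\paragraph{Terminology}
\emph{Mori divisorial contractions} and \emph{Mori flips} are those of
$K$-negative extremal rays, and \emph{Mori flops} are those of $K$-trivial
extremal rays. In each case the source and the target are $\QQ$-factorial
and terminal.

\begin{dfn}
\label{dfn:link}
A \emph{Sarkisov link} between Mori fibrations $X\to S$ and $X'\to S'$ is a
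birational map $X\dashrightarrow X'$ that fits into one of the commutative
diagrams
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c@{\qquad\quad}c}
\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}\\[2pt]
{\xymatrix@=1.2pc{Z\ar[d]\ar@{-->}[r]&X'\ar[d]\\ X\ar[d]&S'\ar[dl]\\ S&}}
&
{\xymatrix@=1.2pc{Z\ar[d]\ar@{-->}[r]&Z'\ar[d]\\ X\ar[d]&X'\ar[d]\\ S\ar@{=}[r]&S'}}
&
{\xymatrix@=1.2pc{X\ar[d]\ar@{-->}[r]&Z'\ar[d]\\ S\ar[dr]&X'\ar[d]\\ &S'}}
&
{\xymatrix@R=1.2pc@C=0.4pc{X\ar[d]\ar@{-->}[rr]&&X'\ar[d]\\ S\ar[dr]&&S'\ar[dl]\\ &T&}}
\end{array}
\]
Here the solid arrows are contractions of rank one, and $Z\to X$ and
$Z'\to X'$ are Mori divisorial contractions. A dashed arrow stands for a
chain, possibly empty, of Mori flips, Mori flops and inverses of Mori flips.
The link is \emph{volume preserving} if $X$, $X'$ and all members of the
chain carry (t,~lc) CY pair structures for which the maps between them are
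volume preserving. As usual, an isomorphism of Mori fibrations counts as an
empty composition of links.
\end{dfn}

By Remark~\ref{rem:omega}, the task is to find a factorisation through
varieties that are terminal and on which $\omega$ has no zeros. The second
condition is not automatic. Alves da Silva~\cite{AdS} shows that the
standard Sarkisov algorithm satisfies it for maps preserving a smooth plane
cubic, but that it can fail to do so for threefolds.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one, which is quoted in applications such as~\cite{ACM} and~\cite{APZ}. It
has three stages. Corti and Kaloghiros first use relative minimal model
programs to build terminal dlt modifications of the two pairs. They then
join these by a chain of flips, flops and inverse flips, controlling the
singularities along the chain. Finally, they remove the flops by means of
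an auxiliary boundary, attach a Mori fibration to each member of the chain,
and apply the argument of Hacon and McKernan~\cite{HM} at every step.

We replace all three stages by Theorem~\ref{thm:shift}, whose proof uses the
negativity lemma and no minimal model program. The argument of~\cite{HM} is
then applied just once, on $W$, to the classes $K_W+H+mF$. This is possible
because $F\sim K_W+D_W$, so that
\begin{equation}
\label{eq:klt}
K_W+mF\ \equiv\ (m+1)\Bigl(K_W+\frac{m}{m+1}D_W\Bigr)
\end{equation}
is a multiple of the log canonical class of a klt pair. The translation by
$mF$ does not disturb the two given Mori fibrations, because $F$ is
exceptional over both.

Several ingredients are borrowed. The divisor $F$, the observation that
valuations of nonpositive discrepancy have their centres outside $F$, and
the device of lowering the boundary to reach a klt pair all appear
in~\cite[\S2]{CK}. The chambers are those of Hu and Keel~\cite{HK}.
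Section~\ref{sec:sarkisov} is the argument of~\cite[\S\S3--4]{HM}, which
builds on Shokurov's geography of log models; see also~\cite{CS}
and~\cite{Kal}. We claim no novelty for that section. It corresponds to the
step that~\cite{CK} takes from~\cite{HM}, and we write it out so that no
form of the Sarkisov program is assumed. The only deep input is the
existence and finiteness of models~\cite{BCHM}, together with the base point
free theorem. The factorisation theorem for general lc CY pairs that
results from the first two stages of~\cite{CK} is neither used nor reproved
here.

Theorem~\ref{thm:shift} is proved in Section~\ref{sec:models}.
Section~\ref{sec:sarkisov} produces links from chambers, and
Section~\ref{sec:main} combines the two to prove Theorem~\ref{thm:main}.

\section{Models of CY pairs}
\label{sec:models}

We use two standard facts about a birational morphism $g\colon V\to Y$.
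\begin{itemize}
\item \emph{The negativity lemma} \cite[Lemma~3.39]{KM},
\cite[Lemma~3.6.2]{BCHM}: if $B$ is an $\RR$-Cartier divisor on $V$ such
that $-B$ is $g$-nef and $g_*B\geq0$, then $B\geq0$.
\item If $Y$ is $\QQ$-factorial, there is an effective $g$-exceptional
divisor $G$ such that $-G$ is $g$-ample \cite[Lemma~2.62]{KM}.
\end{itemize}

\begin{lem}
\label{lem:chamber}
Let $Z$ be a model of $W$, and let $e$ be the number of prime divisors
contracted by $W\dashrightarrow Z$.
\begin{enumerate}[(1)]
\item The map $L\mapsto\bigl(L_Z,(c_E(L))_E\bigr)$ induces an isomorphism
$N^1(W)\cong N^1(Z)\times\RR^e$. Thus
$\cC_Z\cong\Nef(Z)\times\RR^e_{\geq0}$, and $L$ is interior to $\cC_Z$
exactly when $L_Z$ is ample and all $c_E(L)>0$.
\item If $L\in\cC_Z$, then $R_Z(L)\geq0$. Hence $L$ is pseudoeffective, and
it is big if and only if $L_Z$ is big.
\item If $L\in\cC_Z\cap\cC_{Z'}$, then $R_Z(L)=R_{Z'}(L)$ on a common
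resolution $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $L\equiv0$, the negativity lemma for $s$, applied to $\pm R_Z(L)$,
gives $R_Z(L)=0$, and then $L_Z\equiv0$. So the map is well defined. Its
inverse is $(A,(c_E))\mapsto r_*s^*A+\sum c_EE$.

(2) The divisor $-R_Z(L)$ is $r$-nef, and $r_*R_Z(L)=\sum c_E(L)E\geq0$.
Apply the negativity lemma.

(3) Put $B=R_{Z'}(L)-R_Z(L)=s^*L_Z-s'^*L_{Z'}$. Then $-B$ is $s$-nef and
$s_*B=s_*R_{Z'}(L)\geq0$, so $B\geq0$. By symmetry, $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
On every variety birational to $X$ we take $\divisor\omega$ as the canonical
divisor. Thus $K_W=F-D_W$. The divisor $F$ is $p$-exceptional, $D_W$ is
reduced, and $D_W+\Fred$ has simple normal crossings.

Fix an effective $p$-exceptional divisor $G$ with $-G$ ample over $X$. Since
$\cQ$ is compact, there is $n>0$ such that $-(K_W+H+nG)$ is $p$-nef for all
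$H\in\cQ$. Let $m$ be so large that every component of $F$ has positive
coefficient in $mF-nG$. Suppose that $H\in\cQ$ and that $L=K_W+H+mF$ is
interior to $\cC_Z$.

\smallskip
(1) Since $L_Z$ is ample, there is an effective $\RR$-divisor $A\equiv L_Z$
that shares no component with $F_Z$. The divisor $M=r_*s^*A+\sum c_E(L)E$ is
effective, with $M\equiv L$ and $M_Z=A$. Consider
\[
B=M+nG-mF\ \equiv\ K_W+H+nG .
\]
Here $-B$ is $p$-nef and $p_*B=p_*M\geq0$. The negativity lemma gives
$M\geq mF-nG$, so every component of $F$ is a component of $M$. Any
component of $F_Z$ would therefore be a component of $A$. Hence $F_Z=0$.

\smallskip
(2) Let $E$ be a prime divisor exceptional over $Z$, and choose the
resolution $V$ so that $E\subset V$. We show that $a(E,K_Z)>0$, in two
cases.

Suppose that $\mult_Er^*F>0$. By~(1) the divisor $-K_Z$ is effective, so
$a(E,K_Z)\geq\ord_E\omega$. The pair $(W,D_W+\Fred)$ is lc, and
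$K_W+D_W+\Fred=\Fred+F$. Therefore
\[
\ord_E\omega=\underbrace{a(E,K_W+D_W+\Fred)}_{\geq-1}
+\underbrace{\mult_Er^*\Fred}_{\geq1}+\mult_Er^*F>0 .
\]

Suppose instead that $\mult_Er^*F=0$. We have $R_Z(F)=r^*F$ by~(1). As $H$
is nef, the negativity lemma for $s$ gives $R_Z(H)\leq0$. Thus
$R_Z(K_W)\geq R_Z(L)-m\,r^*F$, and
\[
a(E,K_Z)=a(E,K_W)+\mult_ER_Z(K_W)\ \geq\ a(E,K_W)+\mult_ER_Z(L).
\]
Both terms on the right are nonnegative, since $W$ is smooth and
$R_Z(L)\geq0$. If $E$ is exceptional over $W$, the first is positive. If $E$
is a divisor on $W$, the second equals $c_E(L)$, which is positive.

\smallskip
The last assertion follows from Remark~\ref{rem:omega}.
\end{proof}

\section{Sarkisov program inside a polytope}
\label{sec:sarkisov}

\subsection{Setup and statement}
\label{sec:setup}

Volume forms play no role in this section. Let $W$ be a smooth variety.

\begin{dfn}
Let $Z$ be a model of $W$ and $f\colon Z\to S$ a Mori fibration. The
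\emph{wall} of $f$ is
\[
\Wall(Z/S)=\{L\in N^1(W)\mid L_Z\in f^*\Amp(S)\text{ and all }c_E(L)>0\},
\]
where $\Amp(S)$ is the ample cone, taken to be $\{0\}$ if $S$ is a point.
\end{dfn}

By Lemma~\ref{lem:chamber}, the wall is the relative interior of a facet of
$\cC_Z$, and this facet contains no big class. It therefore lies in the
boundary of the pseudoeffective cone $\Effbar(W)$.

For the rest of the section, we fix two models $X$, $X'$ of $W$ with Mori
fibrations $X\to S$, $X'\to S'$, and a rational polytope $\cP\subset N^1(W)$
with nonempty interior $\cU$. We say that a model \emph{occurs} if its
chamber meets $\cU$; the interior of its chamber then meets $\cU$ as well.
We assume:
\begin{enumerate}[(i)]
\item $\cP\subset\lambda(K_W+\Delta)+\Amp(W)$ for some rational $\lambda>0$
and some $\QQ$-divisor $\Delta\geq0$ with $(W,\Delta)$ klt;
\item every model that occurs is terminal;
\item $\cU$ meets both $\Wall(X/S)$ and $\Wall(X'/S')$;
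\item there is $O\in\cU$ such that $-O_X$ is ample over $S$ and $-O_{X'}$ is
ample over $S'$.
\end{enumerate}

\begin{thm}[after Hacon--McKernan]
\label{thm:walk}
The induced map $X\dashrightarrow X'$ is a composition of Sarkisov links
from $X\to S$ to $X'\to S'$. In these links, the sources of all the Mori
fibrations and the members of all the chains are models that occur.
\end{thm}

\subsection{Faces of chambers}

The following is the form in which we quote the results of~\cite{BCHM}. It
needs only assumption~(i).

\begin{thm}[{\cite[Theorem~1.2, Corollary~1.1.5, Theorem~3.9.1]{BCHM}}]
\label{thm:bchm}
\leavevmode
\begin{enumerate}[(1)]
\item Only finitely many models occur. Their chambers meet $\cP$ in
polytopes, and they cover $\cU\cap\Effbar(W)$.
\item If $L\in\cU\cap\cC_Z$, then $L_Z$ is the pullback of an ample class by
a contraction $\pi\colon Z\to T$. Every class on $Z$ that vanishes on the
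curves contracted by $\pi$ belongs to $\pi^*N^1(T)$.
\end{enumerate}
\end{thm}

To match the notation of~\cite{BCHM}, write the vertices of
$\lambda^{-1}\cP$ as $K_W+\Delta+A+B_i$, with $A$ and the $B_i$ general
ample $\QQ$-divisors, and project the convex hull of these divisors to
$N^1(W)$. The condition $L\in\cC_Z$ says that $Z$ is a weak log canonical
model of the corresponding klt pair. It is a log terminal model if also all
$c_E(L)>0$. So~(1) is the existence and finiteness of log terminal models.
Part~(2) is the base point free theorem for a klt pair on $Z$ with big
boundary, applied first over a point and then over $T$.

By Lemma~\ref{lem:chamber}(3), the map $W\dashrightarrow T$ in~(2) depends
on $L$ but not on $Z$. We write $T=T(L)$. If $L$ is interior to $\cC_Z$, then
$T(L)=Z$; hence distinct chambers have disjoint interiors in $\cU$.

\begin{lem}
\label{lem:faces}
Let $L\in\cU\cap\cC_Z$ and $T=T(L)$.
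\begin{enumerate}[(1)]
\item The smallest face of $\cC_Z$ containing $L$ has codimension
$\rho(Z/T)+\#\{E\mid c_E(L)=0\}$.
\item If $L$ is not big, then $\dim T<\dim Z$. If moreover $\rho(Z/T)=1$,
then $Z\to T$ is a Mori fibration, and $L$ lies in the closure of its wall.
\item Suppose that $L$ is big, and that it lies in the relative interior of
a facet of $\cC_Z$ and of a facet of $\cC_{Z'}$, where $Z'\neq Z$. If
$\rho(Z)>\rho(Z')$, then $Z\dashrightarrow Z'$ is a Mori divisorial
contraction. If $\rho(Z)=\rho(Z')$, it is a Mori flip, a Mori flop or the
inverse of a Mori flip.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The span of this face consists of the classes $M$ with
$L\pm\ve M\in\cC_Z$ for small $\ve>0$. By Theorem~\ref{thm:bchm}(2), this
means that $M_Z\in\pi^*N^1(T)$ and that $c_E(M)=0$ whenever $c_E(L)=0$. Now
use Lemma~\ref{lem:chamber}(1).

(2) The class $L_Z$ is not big, so $\dim T<\dim Z$. By~(i), the class
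$L_Z-\lambda K_Z$ is big, so it is positive on a contracted curve through a
general point. Hence $K_Z$ is negative on that curve. If $\rho(Z/T)=1$, it
follows that $-K_Z$ is ample over $T$. The variety $Z$ is terminal by~(ii),
and $L$ is in the closure of the wall by definition.

(3) By~(1), the birational contractions $Z\to T$ and $Z'\to T$ have rank at
most one, and they are not both isomorphisms. Note that, for a birational
contraction of rank one, a nonzero effective exceptional divisor is negative
on the contracted ray, by the negativity lemma.

If $\rho(Z)>\rho(Z')$, then $T=Z'$ is $\QQ$-factorial and terminal. So $\pi$
contracts a divisor, and $K_Z-\pi^*K_{Z'}$ is nonzero, effective and
exceptional. Thus $\pi$ is a Mori divisorial contraction.

If $\rho(Z)=\rho(Z')$, both contractions have rank one. By~(1), no $c_E(L)$
vanishes for either model. So $Z$ and $Z'$ are obtained by contracting the
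same divisors of $W$, namely the components of $r_*R_Z(L)=r_*R_{Z'}(L)$, and
they are isomorphic in codimension one. Let $A$ be an ample divisor on $Z$.
Its transform on $Z'$ is not ample over $T$, since $Z'\neq Z$. It is not
numerically a pullback from $T$, since $A$ is not. So it is negative on the
ray of $Z'\to T$. As $N^1(Z)=\pi^*N^1(T)\oplus\RR A$, every divisor has
opposite signs on the two rays, or vanishes on both. A prime divisor
exceptional over $T$ would be negative on both, so the two contractions are
small. The sign of $K_Z$ on its ray decides which of the three cases holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}

If $\rho(W)=1$, there is only one chamber and one wall, and nothing to
prove. Assume that $\rho(W)\geq2$.

\paragraph{A path between the two walls}
By~(iv), the class $O$ is not pseudoeffective. Choose
$P\in\cU\cap\Wall(X/S)$, and put $L=P+\ve(P-O)$ with $\ve>0$ small.
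By~(iv) again, $L_X$ is ample, so $L$ is a big class in $\cU$. The segment
$[O,L]$ crosses $\Wall(X/S)$ transversally. Construct $L'$ from $X'\to S'$
in the same way.

These properties survive a small perturbation of $O$, $L$ and $L'$. We may
therefore assume that the three points span an affine plane $\Pi$ that is
transverse to all faces of the finitely many polytopes in
Theorem~\ref{thm:bchm}(1). In particular, $\Pi$ misses the faces of
codimension greater than two. Inside $\cU$, the convex set
$\Pi\cap\Effbar(W)$ is then tiled by the nonempty polygons
$\Pi_Z=\Pi\cap\cP\cap\cC_Z$. The codimension in Lemma~\ref{lem:faces}(1) is
one in the interior of an edge of $\Pi_Z$, and two at a vertex.

Each segment from $O$ to a point of $[L,L']$ meets the boundary of
$\Effbar(W)$ exactly once. The intersection points form a polygonal path
$\gamma\subset\Pi\cap\cU$ from $\Wall(X/S)$ to $\Wall(X'/S')$. No point of
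$\gamma$ is big, so none is interior to a polygon. If a point of $\gamma$ is
interior to an edge of $\Pi_Z$, then $\Pi_Z$ fills a half-disc around it, so
by convexity it lies in no other polygon. By Lemma~\ref{lem:faces}(1)
and~(2), it lies on the wall of a Mori fibration of $Z$.

The vertices of the polygons thus cut $\gamma$ into finitely many arcs, each
contained in a single wall. It remains to join the Mori fibrations on the
two sides of a vertex by a link.

\paragraph{The link at a vertex}
Let $M\in\gamma$ be a vertex, and put $T=T(M)$. List the polygons containing
$M$ in their order around $M$, as $\Pi_{Z_1},\dots,\Pi_{Z_k}$. The two Mori
fibrations to be joined are then $Z_1\to S_1$ and $Z_k\to S_k$. By
Lemma~\ref{lem:faces}(1) and~(2), we have $\dim T<\dim W$, and each
$\rho_i=\rho(Z_i/T)$ is $1$ or $2$.

Let $M'$ be interior to an edge of $\Pi_{Z_i}$ through $M$. The degree on a
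curve of $Z_i$ is a nonnegative affine function on this edge, so if it
vanishes at $M'$ it also vanishes at $M$. Hence $Z_i\to T$ factors through
$T(M')$. In particular, $S_1$ and $S_k$ map to $T$. We make two
observations.
\begin{enumerate}[(a)]
\item Let $M'$ be near $M$, in the interior of the edge between $\Pi_{Z_i}$
and $\Pi_{Z_{i+1}}$. Then $M'$ is interior to $\Pi\cap\Effbar(W)$ in $\Pi$.
As $\Pi$ contains a big class, $M'$ is big. So Lemma~\ref{lem:faces}(3)
describes the map $Z_i\dashrightarrow Z_{i+1}$ or its inverse. Moreover,
$\rho(T(M')/T)\geq1$, and $Z_i$, $Z_{i+1}$ are not both equal to $T(M')$.
Hence at least one of $\rho_i$, $\rho_{i+1}$ is $2$.
\item Suppose that $\rho_i=1$. By Lemma~\ref{lem:faces}(2), $M$ lies on a
facet of $\cC_{Z_i}$ that contains no big class. This facet cuts out an edge
of $\Pi_{Z_i}$ through $M$, which cannot be one of the edges in~(a). Thus
$i\in\{1,k\}$, and $S_i=T$ because $\rho(S_i/T)=0$.
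\end{enumerate}

If $k=1$ and $\rho_1=1$, both Mori fibrations are $Z_1\to T$ and no link is
needed. Otherwise, the $Z_i$ with $\rho_i=2$ are consecutive, there is at
least one of them, and they are joined over $T$ by Mori flips, Mori flops
and inverses of Mori flips. If $\rho_1=1$, then $Z_2\to Z_1$ is a Mori
divisorial contraction and $S_1=T$. If $\rho_1=2$, then $S_1\to T$ has rank
one. The same alternative holds for $Z_k$. We obtain a link of type I, II,
III or IV according as $(\rho_1,\rho_k)$ is $(1,2)$, $(1,1)$, $(2,1)$ or
$(2,2)$. All the $Z_i$ occur, since $M\in\cU$. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $p\colon W\to X$ and $p'\colon W\to X'$ be a common log resolution of
the two pairs, with $p'=\varphi\circ p$. By Remark~\ref{rem:omega}, the pairs
have a common volume form $\omega$. Write $\divisor_W\omega=F-D_W$ as in
Theorem~\ref{thm:shift}. Since $\omega$ has no zeros on $X$ or on $X'$, the
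divisor $F$ is exceptional for both $p$ and $p'$.

We choose three ample classes on $W$. Denote by $f\colon X\to S$ the Mori
fibration. Take $A\in\Amp(S)$ such that $f^*A-K_X$ is ample, and an
effective $p$-exceptional divisor $G$ with $-G$ ample over $X$. For small
$\delta>0$, the class $H=p^*(f^*A-K_X)-\delta G$ is ample, and
\[
K_W+H=p^*f^*A+(K_W-p^*K_X-\delta G)\ \in\ \Wall(X/S)
\]
because $X$ is terminal. In the same way, we find an ample $H'$ with
$K_W+H'\in\Wall(X'/S')$. Finally, let $H_0$ be an ample class so small that
$-(K_W+H_0)_X$ is ample over $S$ and $-(K_W+H_0)_{X'}$ is ample over $S'$.

Let $\cQ$ be a rational polytope of ample classes with $H$, $H'$ and $H_0$
in its interior. Take $m$ as in Theorem~\ref{thm:shift}, and put
\[
\cP=K_W+mF+\cQ .
\]
We check the assumptions of \S\ref{sec:setup}. Assumption~(i)
is~\eqref{eq:klt}, with $\lambda=m+1$ and $\Delta=\frac{m}{m+1}D_W$.
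Assumption~(ii) is Theorem~\ref{thm:shift}(2). Since $F$ is effective and
exceptional over $X$ and $X'$, adding $mF$ to a class leaves its
pushforwards to these two models unchanged, and decreases none of their
coefficients $c_E$. Hence the classes $K_W+mF+H$ and $K_W+mF+H'$
give~(iii), and $O=K_W+mF+H_0$ gives~(iv).

Theorem~\ref{thm:walk} now factorises $\varphi$ into Sarkisov links built
from models that occur. By Theorem~\ref{thm:shift}, each of these models is
a $\QQ$-factorial (t,~lc) CY pair with volume form $\omega$. All the maps
between them are therefore volume preserving, and so are the links. \qed

\end{document}
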